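\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\P{{\mathcal P}}

\title{Unfolding Manhattan Towers with $2\times1\times1$ Refinement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every Manhattan Tower unfolds to a simple polygon with a
$2\times1\times1$ refinement of the vertex grid, improving the bound
$4\times5\times1$ of Damian, Flatland and O'Rourke. The only cuts off the grid
lie on the walls of the lowest layer. If the base is allowed to have holes, so
that the genus is arbitrary, a $4\times1\times1$ refinement suffices. A second
algorithm needs no refinement at all when the base is a simple polygon in general
position, whatever towers stand on it.
\end{abstract}

\section{Introduction}

To \emph{unfold} a polyhedron is to cut its surface and flatten it into one piece
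without overlap. For orthogonal polyhedra, cuts along edges do not always
suffice~\cite{BDD}. It is an open problem whether it suffices to cut along the
\emph{vertex grid}, traced on the surface by the coordinate planes through all
vertices. Progress is measured by how much this grid must be refined. A
$k_1\times k_2\times k_3$ \emph{refinement} divides each gap between consecutive
grid planes into $k_1$, $k_2$ or $k_3$ equal parts, according as the planes are
perpendicular to $x$, $y$ or $z$.

For general orthogonal polyhedra of genus at most two, the best known refinement
is linear in the number of vertices~\cite{CY,DDFO}. Constant refinement is known
for special classes, among them orthostacks~\cite{BDD}, orthogrids~\cite{DDF} and
polycube trees~\cite{DF}. In arbitrary genus it is known for one-layer
polyhedra~\cite{CY} and for two classes studied in~\cite{HCY}.

Damian, Flatland and O'Rourke~\cite{DFO} introduced \emph{Manhattan Towers}, the
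orthogonal terrains over a simple polygon, and unfolded them with a
$4\times5\times1$ refinement. To our knowledge this is still the best bound for
the whole class; it is the one quoted in~\cite{DM}. Refinement has been removed
when the base is a rectangle, by O'Rourke~\cite{OR}, and for polycube towers with
an H-convex base (one meeting each line of one axis direction in a connected set),
by Richaume, Andres, Largeteau-Skapin and Zrour~\cite{RALZ}.

We prove that a $2\times1\times1$ refinement, the least nontrivial one, suffices
for every Manhattan Tower (Theorem~\ref{thm:two}). The net never touches itself,
whereas that of~\cite{DFO} may do so along edges. The method extends to bases with
any number of holes, with a $4\times1\times1$ refinement
(Theorem~\ref{thm:holes}). Finally, we remove the refinement for a class of
Manhattan Towers that includes all those whose base has no two collinear edges
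parallel to $x$ (Theorem~\ref{thm:grid}). We do not settle whether it can be
removed for every Manhattan Tower.

As in~\cite{BDD,DFO}, we avoid overlap by making the net advance monotonically in
one direction, with the remaining faces hung from its sides.
Section~\ref{sec:grid} also uses O'Rourke's idea~\cite{OR} of joining two strips
by the tallest wall between them. The main new ingredient replaces the recursive
spirals of~\cite{DFO}: we slice the surface into rings, and use the wall of the
lowest layer to lead the upper part of each ring into the lower part of another.

\section{Definitions}

A \emph{Manhattan Tower} (MT) is an orthogonal polyhedron $\P$ in the halfspace
$z\ge0$ whose section at $z=0$ is a simple polygon $Q$, the \emph{base}, and whose
horizontal sections can only shrink as $z$ grows. The vertex grid divides $Q$ into
rectangular \emph{cells}. Each cell $p$ has a height $h(p)>0$, and $\P$ is the
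union of the boxes $p\times[0,h(p)]$. Let $h_0$ be the least height of a cell. The
plane $z=h_0$ is a grid plane.

\emph{Left}, \emph{right}, \emph{front} and \emph{back} refer to the directions
$-x$, $+x$, $-y$ and $+y$. A \emph{row} is a maximal run of cells consecutive in
the $x$-direction, and a \emph{column} is a maximal run in the $y$-direction. We
orient $\partial Q$ so that $Q$ lies to its left when seen from above.

The surface of $\P$ consists of the \emph{floor} $Q$ and three kinds of
rectangles:
\begin{enumerate}\setlength{\itemsep}{0pt}
\item the \emph{roof} $p\times\{h(p)\}$ of each cell $p$;
\item an \emph{inner wall} over each side shared by two cells of different
heights, joining their roofs;
\item an \emph{outer wall} over each cell side on $\partial Q$, joining the floor
to the roof of that cell.
\end{enumerate}
A wall is an \emph{$x$-wall} or a \emph{$y$-wall} according as it is perpendicular
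to $x$ or to $y$.

As in~\cite{DFO,OR}, an unfolding may touch itself along its boundary, but no
interior points may overlap. We say so explicitly when it is a simple polygon.

\section{Cycles of Blocks}

A \emph{block} is a piece of the surface that flattens, connected and without
overlap, between two parallel lines. It has two marked boundary segments of
positive length, its \emph{ports}, one on each line. We will partition the surface
into blocks so that each port coincides on $\P$ with exactly one port of another
block. Such a shared segment is a \emph{hinge}. Since every block has two hinges,
the blocks are linked into one or more cycles.

\begin{lemma}\label{lem:stack}
If the blocks form a single cycle, then cutting one hinge, and all block boundaries
other than hinges, unfolds $\P$.
\end{lemma}
\begin{proof}
After the cuts the blocks form a path $B_1,\dots,B_N$. Flatten $B_1$ between two
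horizontal lines, with its hinge to $B_2$ on the upper one. Suppose $B_i$ has been
placed with its hinge to $B_{i+1}$ on its upper line $\ell$. Near that hinge,
$B_{i+1}$ opens out above $\ell$. The hinge lies on one of the two lines bounding
$B_{i+1}$, so all of $B_{i+1}$ lies above $\ell$, and its other port is on its
upper line. Thus the blocks occupy consecutive horizontal strips with disjoint
interiors.
\end{proof}

To obtain a single cycle we use a fact familiar from the theory of meanders.
Cutting an oriented curve at a point $u$ creates an \emph{incoming} end $u^-$ and
an \emph{outgoing} end $u^+$.

\begin{lemma}\label{lem:cycle}
Let finitely many points of an oriented closed curve be grouped into pairs, no two
of which alternate along the curve. Cut the curve at all these points, and for each
pair $\{u,v\}$ join $u^-$ to $v^-$ and $u^+$ to $v^+$. The result is a single
closed curve.
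\end{lemma}
\begin{proof}
We use induction on the number of pairs; with none there is nothing to prove.
Because no two pairs alternate, some pair $\{u,v\}$ has no marked point on the arc
from $u^+$ to $v^-$. After the rejoining, one can go from $u^-$ to $v^-$, backward
along this arc to $u^+$, and on to $v^+$. This path has the same ends as the
stretch of the curve that it replaces. We may therefore regard it as an unmarked
stretch and delete the pair.
\end{proof}

The hypothesis holds on $\partial Q$ whenever the pairs are the endpoints of
disjoint segments across the simple polygon $Q$.

\section{$(2\times1\times1)$-Refined Manhattan Towers}\label{sec:two}

\subsection{Single Box Unfolding}

The idea is already visible on a box. Cut the front and back faces along their
vertical midlines. This divides the four side faces into a left band and a right
band. Hinge the top face to the front end of the right band, the back end of that
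band to the bottom face, and the bottom face to the front end of the left band.
Each band is entered along one of its long sides and left along the other, so the
four pieces flatten into a staircase. In general every column will play the part
of this box.

\subsection{Strips and Links}\label{sec:strips}

The \emph{belt} is the part of the outer walls with $z\le h_0$. It is a closed band
of constant height over $\partial Q$, and it inherits the orientation of
$\partial Q$. The two belt rectangles over the front and back ends of a column $c$
are the \emph{gates} of $c$. We use three kinds of blocks.

\medskip\noindent{\bf Lower strips.} The block $D_c$ is the floor of column $c$. It
is a rectangle whose two \emph{ends} are the bottom sides of the gates of $c$.

\medskip\noindent{\bf Upper strips.} Start at the top side of the front gate of
$c$. Climb the rest of that outer wall, pass over the roofs and inner $y$-walls of
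$c$, and descend to the top side of the back gate. These pieces flatten into a
rectangle as wide as $c$, whose two ends are the top sides of the gates.

The part of an $x$-wall above the belt, if there is one, is a rectangle whose top
side is a side of a roof. Leave it attached to that roof as a \emph{flap}. A roof
has at most one flap on its left and one on its right, and in the plane a flap
extends straight out from its own roof. So the rectangle and its flaps do not
overlap, and they lie between the lines through the two ends. Together they form
the block $U_c$.

\medskip\noindent{\bf Links.} Cut every gate along its vertical midline. The belt
falls into \emph{links}, each running from the midline of one gate to the midline
of the next. A link flattens into a rectangle of height $h_0$. Its ports are the
top side of its first half-gate and the bottom side of its last half-gate. They lie
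on opposite sides of the rectangle, so the link is a block.

\medskip
At each gate of $c$, the outgoing link is hinged to $U_c$ and the incoming link to
$D_c$ (Fig.~\ref{fig:gate}). This gives every strip one port at each of its ends.
The blocks partition the surface: the floor lies in the lower strips, the belt in
the links, and everything else in the upper strips.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.9]
\fill[gray!15] (0,1) rectangle (2,2.3);
\fill[gray!15] (1,0) rectangle (5.5,1);
\fill[gray!45] (0,-1.3) rectangle (2,0);
\fill[gray!45] (-3.5,0) rectangle (1,1);
\draw[dotted] (0,0)--(0,1) (2,0)--(2,1);
\draw[dashed] (0,0)--(1,0) (1,1)--(2,1);
\draw[ultra thick] (-3.5,1)--(1,1)--(1,0)--(5.5,0);
\draw[ultra thick] (-3.5,0)--(0,0)--(0,-1.3) (2,0)--(2,-1.3);
\draw[ultra thick] (5.5,1)--(2,1)--(2,2.3) (0,1)--(0,2.3);
\node at (1,1.7) {$U_c$};
\node at (1,-0.7) {$D_c$};
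\node at (-1.75,0.5) {incoming link};
\node at (3.75,0.5) {outgoing link};
\end{tikzpicture}
\caption{The surface near a gate of column $c$. The gate lies between the dotted
lines. Cuts are thick and hinges are dashed.}
\label{fig:gate}
\end{figure}

\subsection{Unfolding Algorithm}

\begin{center}
\begin{minipage}{0.92\linewidth}
\hrule\smallskip
{\tt Algorithm BELT($\P$)}
\smallskip\hrule
\begin{enumerate}\setlength{\itemsep}{0pt}
\item Cut out $U_c$ and $D_c$ for every column $c$.
\item Cut the belt into links at the midlines of the gates.
\item At each gate, hinge the outgoing link to the upper strip and the incoming
link to the lower strip.
\item Cut one hinge, and flatten the blocks in order.
\end{enumerate}
\hrule
\end{minipage}
\end{center}

The algorithm runs in time linear in the number of cells, which is $O(n^2)$ if $\P$
has $n$ vertices. As an example, let $Q$ be a rectangle with two columns, numbered
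from the left. Let $L_1,\dots,L_4$ be the links in order, with $L_1$ starting at
the front gate of column~1. The blocks are met in the order
$U_1,L_1,D_2,L_2,U_2,L_3,D_1,L_4$.

\begin{theorem}\label{thm:two}
Every Manhattan Tower unfolds to a simple polygon by cuts along a
$2\times1\times1$ refinement of its vertex grid. The only cuts off the vertex grid
are the midlines of the gates.
\end{theorem}
\begin{proof}
The claim about the cuts is clear from the construction. Mark on $\partial Q$ the
midpoints of the two ends of each column, and pair them. The pairs are joined by
disjoint segments across $Q$, so no two alternate. The arcs between marked points
correspond to the links. For the pair $\{u,v\}$ of a column $c$, the block $D_c$
joins $u^-$ to $v^-$, and $U_c$ joins $u^+$ to $v^+$. By Lemma~\ref{lem:cycle} the
blocks form a single cycle, and by Lemma~\ref{lem:stack} they unfold without
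overlap.

It remains to exclude contacts along the boundary. Two flaps of $U_c$ touch only if
they lie on the same side of two consecutive roofs of equal height. Such flaps are
adjacent on $\P$ along the very same segment, which we leave uncut. So each block
is a simple polygon.

Blocks that are not consecutive in the net are separated by a horizontal strip of
positive height. Of two consecutive blocks, one is a link and the other is some
$U_c$ or $D_c$. The latter meets their common line only in one of its ends. Indeed,
a flap could reach that line only from a roof of height $h_0$, and such a roof has
no flaps. This end is a full side of a gate, while the link starts at the midline
of the gate and extends in one direction. Hence the two blocks meet exactly in
their hinge, and the net is a simple polygon.
\end{proof}

\section{Bases with Holes}

Now let $Q$ be a connected orthogonal polygon with $g$ holes, so that $\partial Q$
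consists of $g+1$ disjoint simple curves. Keep the rest of the definition of an MT.
The surface of $\P$ then has genus $g$, and the belt has $g+1$ components. The
blocks of Sec.~\ref{sec:strips} are still defined, but they may form several
cycles. We repair this by halving most of the columns.

For each hole, choose a column whose back end lies on an edge of that hole with
least $y$-coordinate. Its front end lies on a boundary component that reaches a
smaller $y$-coordinate. So these $g$ \emph{tree columns} connect the $g+1$
components in a tree. Divide every other column by its middle plane into a left and
a right half. Treat each half as a column, with its own gates and strips. The left
flaps go with the left half, and the right flaps with the right half.

\begin{theorem}\label{thm:holes}
Every Manhattan Tower over a base with any number of holes unfolds to a simple
polygon by cuts along a $4\times1\times1$ refinement of its vertex grid.
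\end{theorem}
\begin{proof}
Form the blocks of Sec.~\ref{sec:strips} from the tree columns and the
half-columns. All cuts lie in the stated refinement. To count cycles, start from
the $g+1$ closed components of the belt and insert the columns one at a time.
Inserting a column means cutting at the midlines $u,v$ of its gates, then joining
$u^-$ to $v^-$ by its lower strip and $u^+$ to $v^+$ by its upper strip.

Insert the tree columns first. Each has its gates on two different current cycles,
and merges them. After these $g$ insertions there is one cycle.

Next insert the two halves of any other column together. Call the left half $1$ and
the right half $2$. Let $f_1,f_2$ be the midlines of their front gates and
$b_1,b_2$ those of their back gates. Front gates are traversed from left to right
and back gates from right to left. So there is a link $L_f$ from $f_1$ to $f_2$,
and a link $L_b$ from $b_2$ to $b_1$. The insertion creates the two paths
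\[
f_1^-\xrightarrow{\;D_1\;}b_1^-\xrightarrow{\;L_b\;}b_2^+\xrightarrow{\;U_2\;}f_2^+
\qquad\text{and}\qquad
b_2^-\xrightarrow{\;D_2\;}f_2^-\xrightarrow{\;L_f\;}f_1^+\xrightarrow{\;U_1\;}b_1^+ .
\]
They use both links and all four strips. The first has the same ends as the stretch
from $f_1$ to $f_2$ had before the insertion, and the second has the same ends as
the stretch from $b_2$ to $b_1$. So there is still one cycle.

Lemma~\ref{lem:stack} now gives an unfolding. It is a simple polygon by the
argument in the proof of Theorem~\ref{thm:two}.
\end{proof}

\section{Unrefined Manhattan Towers}\label{sec:grid}

We return to a simple base $Q$ and work with rows. The net will now advance
\emph{along} the outer walls instead of across them, so that no gate has to be
shared by two blocks.

An \emph{interface} is the segment common to the back side of one row and the front
side of an adjacent row. An endpoint of an interface is \emph{flat} if both rows
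end there; otherwise it is a reflex vertex of $Q$. An interface with no flat
endpoint is a \emph{reflex chord}. The \emph{weight} $w(e)$ of an interface $e$ is
the greatest vertical extent of an inner wall over $e$, or $0$ if there is no such
wall. Throughout this section we assume that every reflex chord has weight $0$.

\subsection{Selecting Bridges}

Go through the interfaces of positive weight in order of nonincreasing weight.
\emph{Select} $e$ if neither of the two row sides containing it already contains a
selected interface. Then each side of a row contains at most one selected
interface. Every unselected interface $e'$ of positive weight shares a row side
with a selected interface $e$ that has $w(e)\ge w(e')$. \emph{Assign} $e'$ to one
such $e$, and assign each selected interface to itself.

By assumption, a selected interface $e$ has a flat endpoint. Fix one, and call it
the \emph{anchor} of $e$. Both rows of $e$ end at the anchor, so at most one of
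them extends beyond $e$. Call that row the \emph{host} of $e$; if neither extends,
take the front row. All interfaces assigned to $e$ lie on the side of the host that
contains $e$, because the other row has no room for them.

Attach each inner wall over an interface assigned to $e$, as a flap, to the
adjacent roof of the host. These flaps all have length at most $w(e)$. Choose one
over $e$ itself of length exactly $w(e)$, the \emph{bridge} of $e$. Its far side is
a side of a roof in the other row of $e$. We call this segment the \emph{roof
hinge} of $e$.

\subsection{Forming the Blocks}

Divide the outer walls into the left and right \emph{end walls} of the rows, and
one \emph{facade} for each edge of $Q$ parallel to $x$, made of all outer walls
over that edge. These pieces follow one another around $\partial Q$. Consecutive
ones share a vertical segment $0\le z\le h_0$, which we call a \emph{perimeter
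hinge}. A facade is a planar polygon lying between the vertical lines through its
two perimeter hinges, so it is a block.

Over the anchor of a selected interface $e$ stands the perimeter hinge between two
end walls, one from each row of $e$. We cut this hinge, and let the roof hinge of
$e$ \emph{replace} it. All other perimeter hinges are kept.

For a row $r$, let $R_r$ be the strip of its roofs and inner $x$-walls, together
with the flaps attached to it above. Let $F_r$ be its floor. Call $r$
\emph{crossed} if both its sides contain a selected interface and the two anchors
are at opposite ends of $r$, one left and one right. Otherwise call $r$
\emph{straight}. Each row supplies two blocks.
\begin{enumerate}\setlength{\itemsep}{0pt}
\item If $r$ is straight, its anchors are all at the same end; take the left end if
it has none. The \emph{roof block} is $R_r$ with the end wall at that end. The
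\emph{floor block} is $F_r$ with the other end wall.
\item If $r$ is crossed, the roof block is $R_r$ alone. The floor block is $F_r$
with both end walls.
\end{enumerate}

\begin{lemma}\label{lem:rows}
The roof block and the floor block of a row are blocks, each with one hinge at the
front and one at the back.
\end{lemma}
\begin{proof}
In a straight row, the floor block keeps both perimeter hinges of its end wall. On
each side, the roof block has either the perimeter hinge of its end wall or the
roof hinge that replaces it. In a crossed row, the roof block has the two roof
hinges. Of the four perimeter hinges of the end walls, one at the front and one at
the back have been cut, and the floor block has the other two.

Apart from flaps, each of these pieces flattens into a rectangle with the
$y$-extent of the row. On a side without flaps, the hinge lies on that side of the
rectangle. A side with flaps belongs to the roof block of the host of some $e$.
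There the flaps stand side by side, none is longer than the bridge, and the hinge
is the far side of the bridge. In both cases the hinge lies on a line that bounds
the whole piece.
\end{proof}

\begin{theorem}\label{thm:grid}
A Manhattan Tower in which no inner wall stands on a reflex chord can be unfolded
by cuts along its unrefined vertex grid. In particular, this holds whenever no two
edges of the base parallel to $x$ are collinear.
\end{theorem}
\begin{proof}
The facades, roof blocks and floor blocks partition the surface, since every inner
$y$-wall lies over an interface of positive weight and so has become a flap. All
cuts follow the vertex grid.

Identify each roof hinge with the perimeter hinge it replaces. The facades, and the
blocks of straight rows, then connect the hinges exactly as the facades and end
walls do around $\partial Q$. The two blocks of a crossed row connect its
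front-left hinge to its back-right hinge, and its back-left hinge to its
front-right hinge. Now $\partial Q$ runs from back to front at the left end of a
row, and from front to back at the right end. So if $u$ and $v$ are the midpoints
of the two ends of a crossed row, its blocks join $u^+$ to $v^+$ and $u^-$ to
$v^-$. These pairs are the endpoints of disjoint segments across $Q$. By
Lemma~\ref{lem:cycle} the blocks form a single cycle, and Lemma~\ref{lem:stack}
gives the unfolding.

For the last statement, note that the endpoints of a reflex chord lie on two
distinct collinear edges of $Q$ parallel to $x$.
\end{proof}

The roles of $x$ and $y$ may be exchanged. Theorem~\ref{thm:grid} contains the case
of a rectangular base~\cite{OR}. It neither contains nor is contained in the result
of~\cite{RALZ}: an H-convex base may have reflex chords, while the bases allowed
here may branch and wind arbitrarily.

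\section{Conclusion}

Every Manhattan Tower unfolds with a $2\times1\times1$ refinement, and with a
$4\times1\times1$ refinement if its base has holes. The statement one would most
like, that every Manhattan Tower unfolds along its unrefined grid, is not proved
here. By Theorem~\ref{thm:grid}, any counterexample must have inner walls standing
on reflex chords in both the $x$- and the $y$-direction. Our construction stops at
such a chord because it has no flat endpoint, and hence no hinge between end walls
for the bridge to replace.

\end{document}
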